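# Arnoux–Rauzy shifts: pure discrete spectrum without recurrence, and a balanced counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that an Arnoux–Rauzy shift on any alphabet is measurably conjugate to a toral translation, and that its Rauzy fractal tiles, whenever the balance constants of its desubstitutions do not tend to infinity. This settles the linearly recurrent case, left open by Berthé, Steiner and Thuswaldner. On three letters we also allow partial quotients of sublinear growth, and this growth exponent is optimal. Balance alone does not suffice: we construct a balanced ternary Arnoux–Rauzy shift without pure discrete spectrum. The main tool is an exact identity relating the shift to a voter model.

## 1. Introduction

Let $\mathcal A=\{1,\dots,d\}$ with $d\ge2$. Define $\sigma_i(i)=i$ and $\sigma_i(a)=ia$ for $a\ne i$. A *directive sequence* is a sequence $(i_n)_{n\ge0}$ in which every letter occurs infinitely often. Put $\sigma_{[0,n)}=\sigma_{i_0}\cdots\sigma_{i_{n-1}}$. The *Arnoux–Rauzy shift* $(X,S)$ consists of the bi-infinite words whose factors occur in the words $\sigma_{[0,n)}(a)$. It is minimal and has a unique invariant probability measure $\mu$. We write $X_n$ for the shift directed by $(i_{n+k})_{k\ge0}$.

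A *run* is a maximal block of equal letters in the directive sequence. The run lengths are the *(weak) partial quotients*.

Let $\ell(z)\in\mathbb Z^d$ be the abelianization of a word $z$. Let $\|\cdot\|$ be the maximum norm, and $s(v)$ the sum of the coordinates of $v$. The *balance constant* $C(X)$ is the supremum of $\|\ell(z)-\ell(z')\|$ over factors $z,z'$ of equal length. The shift is *balanced* if $C(X)<\infty$.

Let $u$ be the vector of letter frequencies, and put
$$E=\ker s,\qquad \Lambda=E\cap\mathbb Z^d,\qquad \pi v=v-s(v)u .$$
If $X$ is balanced, the Gottschalk–Hedlund theorem gives a continuous $\varphi:X\to E$ with $\varphi(Sx)=\varphi(x)+\pi e_{x_0}$. Its reduction $\bar\varphi:X\to\mathbb T=E/\Lambda$ intertwines $S$ with the translation by $\pi e_1$. The sets $R_a=\varphi\{x:x_0=a\}$ are the pieces of the *Rauzy fractal*.

### Previous results

Berthé, Jolivet and Siegel [BJS] proved pure discrete spectrum for periodic directive sequences with $d=3$; see also [BSW]. Barge [Ba], using [AD], treated periodic sequences for every $d$.

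Berthé, Steiner and Thuswaldner proved pure discrete spectrum and tiling for almost every directive sequence with respect to suitable invariant measures, for $d=3$ in [BST1] and for all $d$ in [BST2]. Their explicit criterion [BST1, Theorem 3.8] requires $d=3$, bounded partial quotients, and a *recurrent* directive sequence, meaning that every prefix reappears. They conjectured there that linear recurrence of the shift is enough. For $d=3$, linear recurrence means that every letter occurs in $(i_n)$ with bounded gaps [BST1, Proposition 9.4]. The recurrence hypothesis is still present in the recent applications in [SS].

In the other direction, unbalanced Arnoux–Rauzy shifts exist [CFZ]. For $d=3$, the shift is weakly mixing if the reciprocals of the partial quotients are summable [CFM, Theorem 2]; see also [ACFH, §5].

### New results

For $d=3$, call a run *turning* if it has two neighbouring runs and their letters differ. Let $\kappa_1,\kappa_2,\dots$ be the lengths of the turning runs.

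**Theorem A.** Suppose that $\liminf_n C(X_n)<\infty$. Then $\bar\varphi$ is a measurable conjugacy onto a minimal translation of the $(d-1)$-torus $\mathbb T$. The sets $R_a+\lambda$ ($a\in\mathcal A$, $\lambda\in\Lambda$) cover $E$ and overlap only in null sets. Each is the closure of its interior and has null boundary.

The hypothesis holds in each of the following cases:

* (a) $d$ is arbitrary and every letter occurs in $(i_n)$ with bounded gaps;
* (b) $d=3$ and $(\kappa_j)$ is bounded, for instance if the partial quotients are bounded.

Case (a) proves the conjecture above and extends it to every alphabet. The positive results just quoted all concern sequences satisfying the hypothesis of Theorem A. Balance itself was known in case (a) [DHS], and for bounded partial quotients when $d=3$ [BCS].

**Theorem B.** In each of the following cases, $X$ is balanced and $\bar\varphi$ is a measurable conjugacy.

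* (i) For some $L$ we have $N_L(n)/\log n\to\infty$. Here $N_L(n)$ counts the $m<n$ for which both $i_m\cdots i_{m+L-1}$ and $i_{m+L}\cdots i_{m+2L-1}$ contain every letter.
* (ii) $d=3$ and $\kappa_j=o(j)$.

For example, $1^{k_1}2^{k_2}3^{k_3}1^{k_4}\cdots$ with $k_j=\lceil j^\theta\rceil$ gives pure discrete spectrum for $\theta<1$. By [CFM] it gives weak mixing for $\theta>1$.

**Theorem C.** If $X$ is balanced, the translation of $\mathbb T$ is minimal, and every measurable eigenfunction of $X$ is a multiple of a character composed with $\bar\varphi$. Hence $X$ has pure discrete spectrum if and only if $\bar\varphi$ is a measurable conjugacy.

**Theorem D.** There is a balanced Arnoux–Rauzy shift on three letters that does not have pure discrete spectrum.

So the hypothesis of Theorem A cannot be weakened to balance. The example has complexity $2n+1$, and by [BC] it is balanced on all factors. For comparison, the factor-balanced shift without discrete spectrum constructed in [EPS] has positive entropy.

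The words $p_n$ below are the palindromic prefixes of [JP]. Deducing discrete spectrum from small mismatch densities follows Solomyak [So], and the lifting of eigenvalues in §4 is classical (cf. [Ho]). Proposition 2 was suggested by the matrix estimates of [AD].

## 2. Preliminaries

Put
$$w_n(a)=\sigma_{[0,n)}(a),\quad v_n(a)=\ell(w_n(a)),\quad H_n(a)=|w_n(a)|,\quad h_n=w_n(i_n).$$
Then
$$w_{n+1}(i_n)=h_n,\qquad w_{n+1}(a)=h_nw_n(a)\quad(a\ne i_n).\tag{1}$$
The matrix $M_n$ with columns $v_n(a)$ is unimodular. We use the standard facts that $X$ is minimal and consists of the shifts of the words $\sigma_{[0,n)}(y)$, $y\in X_n$. Let $p_n=h_{n-1}\cdots h_0$.

**Lemma 1.**

1. For every right-infinite word $y$, the word $\sigma_{[0,n)}(y)$ begins with $p_n$. Also $H_n(a)\le|p_n|+1$.
2. If $n=0$ or $c\ne i_{n-1}$, then $H_n(a)\le2H_n(c)$ for all $a$.
3. $X$ is uniquely ergodic.
4. The supremum $B(X)$ of $\|\pi\ell(z)\|$ over factors $z$ equals $\max_a\sum_n|(\pi\ell(h_n))_a|$. Moreover $B(X)\le C(X)\le2B(X)$.

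*Proof.* (1) Both statements follow by induction, since $\sigma_{i_n}(y)$ begins with $i_n$.

(2) By induction, $H_n(a)\le H_n(b)+H_n(c)$ whenever $b\ne c$. Take $b=i_{n-1}$, for which $H_n(b)\le H_n(c)$.

(3) Fix a word $z$ and let $n$ be large. By part 1, the number of occurrences of $z$ starting in a block $w_n(a)$ does not depend on the following blocks. Write it as $f_n(a)H_n(a)$. Then $f_{n+1}(a)$ is a convex combination of $f_n(a)$ and $f_n(i_n)$. When $n$ starts a run, the weight of $f_n(i_n)$ is at least $1/3$. So the $f_n(a)$ converge to a common limit, and $z$ has a uniform frequency.

(4) By part 1, $p_n$ is a prefix of $p_{n+1}=h_np_n$, and every proper prefix of $h_n$ is a prefix of $p_n$. Hence the abelianizations of the prefixes of $p_n$ are exactly the subset sums of $\ell(h_0),\dots,\ell(h_{n-1})$. By minimality, the factors of $X$ are the factors of the $p_n$. This gives the formula. The inequalities hold because $\ell(x_{[0,k)})$ has mean $ku$. ∎

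If $X$ is balanced, so is each $X_n$, because $M_n$ is invertible. Moreover,
$$\pi v_n(a)\to0\quad\text{if $X$ is balanced.}\tag{2}$$
Indeed $v_n(a)=\sum_{m\le k<n}\ell(h_k)$, where $m$ is the last index below $n$ with $i_m=a$, and Lemma 1(4) applies.

Let $u_n=M_n^{-1}u$ and $U_n=s(u_n)$. The number $u_n(a)>0$ is the frequency, per unit length, of the blocks $w_n(a)$. The frequency vector of $X_n$ is $u_n/U_n$. We have $\sum_au_n(a)H_n(a)=1$ and
$$u_n(a)=u_{n+1}(a)\ \ (a\ne i_n),\qquad u_n(i_n)=U_{n+1}\ge U_n/2.\tag{3}$$

The *broken line* of a bi-infinite word $x$ is given by $\gamma_x(0)=0$ and $\gamma_x(t+1)-\gamma_x(t)=e_{x_t}$. For $v\in\mathbb Z^d$, define the *defect*
$$\delta_x(t,v)=\gamma_x(t+s(v))-\gamma_x(t)-v\in\Lambda .$$
It vanishes exactly when $\gamma_x(t)+v$ is a vertex of the broken line.

Let $D(v)$ be the density of the $t$ with nonzero defect. It is the same for all $x\in X$. Define $D_w(v)$ in the same way for the periodic word $w^{\mathbb Z}$. Both functions are even and subadditive in $v$. If the defects at $t$ and $t+1$ vanish, then $x_t=x_{t+s(v)}$. Thus
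$$\mu\{x_0\ne x_{s(v)}\}\le2D(v).\tag{4}$$

We use the following standard criterion.

**(AP)** If for every $\varepsilon>0$ the set of $t\ge0$ with $\mu\{x_0\ne x_t\}<\varepsilon$ is relatively dense in $\mathbb N$, then $X$ has pure discrete spectrum.

Indeed, every cylinder indicator then has a precompact orbit in $L^2(\mu)$. Such functions lie in the closed span of the eigenfunctions.

## 3. The voter model

Define a Markov chain $(c_n)_{n\ge0}$ on $\mathcal A$ as follows. Call $n$ a *renewal time* if $n=0$ or $c_{n-1}=i_{n-1}$. At a renewal time, draw $c_n$ with law $u_n/U_n$, independently of the past. At other times put $c_n=c_{n-1}$.

The possible paths $(c_0,\dots,c_n)$ are those in which each $c_k$ is a letter of $\sigma_{i_k}(c_{k+1})$. There are $H_n(c)$ paths ending at $c$. By (3), each has probability $u_n(c)$.

Define random maps $\xi_n:\mathcal A\to\mathcal A$ by $\xi_0=\mathrm{id}$ and
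$$\xi_{n+1}(i_n)=\xi_n(c_n),\qquad \xi_{n+1}(a)=\xi_n(a)\quad(a\ne i_n).$$
Thus at time $n$, voter $i_n$ adopts the opinion of voter $c_n$. Once $\xi_n$ is constant, it never changes. Put
$$\varepsilon_n=\mathbb P(\xi_n\text{ is not constant}).$$

**Proposition 2.** Let $x$ have law $\mu$. Then

* $\delta_x(0,v_n(a)-v_n(b))$ has the law of $e_{\xi_n(b)}-e_{\xi_n(a)}$;
* $\delta_x(0,v_n(a))$ has the law of $e_{\xi_n(c_n)}-e_{\xi_n(a)}$.

*Proof.* Let $N(w,v)$ be the multiset of the defects $\delta_{w^{\mathbb Z}}(t,v)$, $0\le t<|w|$. Then $N(w,-v)=-N(w,v)$ and
$$N(w,v+\ell(w))=N(w,v).\tag{5}$$

Suppose $0\le s(v)\le|p_n|+1$. By Lemma 1(1), in any concatenation of level-$n$ blocks, the defects at the positions of a block $w_n(c)$ do not depend on the following blocks. So they form the multiset $N(w_n(c),v)$. Using the symmetry $v\mapsto-v$, we obtain two facts whenever $|s(v)|\le|p_n|+1$:

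* $N(w_{n+1}(c'),v)$ is the union of the $N(w_n(c),v)$ over the letters $c$ of $\sigma_{i_n}(c')$;
* the law of $\delta_x(0,v)$ is $\sum_cu_n(c)N(w_n(c),v)$, with multisets read as counting measures.

We claim that $N(w_n(c),v_n(a)-v_n(b))$ is the multiset of the vectors $e_{\xi_n(b)}-e_{\xi_n(a)}$, taken over the paths ending at $c_n=c$. For $n=0$, both consist of the single vector $e_b-e_a$.

For the induction step let $v=v_{n+1}(a)-v_{n+1}(b)$. By (1), $|s(v)|\le\max H_n\le|p_n|+1$, so the first fact applies. Fix a letter $c$ of $\sigma_{i_n}(c')$. Let $\rho$ send $i_n$ to $c$ and fix the other letters. By (1),
$$v\equiv v_n(\rho a)-v_n(\rho b)\pmod{\mathbb Zv_n(c)}.$$
On paths with $c_n=c$ we have $\xi_{n+1}=\xi_n\circ\rho$. Now (5) and the induction hypothesis prove the claim at level $n+1$.

The claim and the second fact give the first law. They also give the second, since $N(w_n(c),v_n(a))=N(w_n(c),v_n(a)-v_n(c))$ by (5). ∎

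The mean of $\delta_x(0,v)$ is $-\pi v$. Therefore
$$\|\pi v_n(a)\|\le D(v_n(a))\le\varepsilon_n\le1,\qquad D(\ell(h_n))=\mathbb P(\xi_{n+1}\ne\xi_n),\tag{6}$$
$$\mathbb E\big[e_{\xi_n(a)}-e_{\xi_n(b)}\big]=\pi\big(v_n(a)-v_n(b)\big).\tag{7}$$

In the balanced case, (7) shows that the opinions become equal in mean. The next result shows that they actually become equal.

**Proposition 3.** If $X$ is balanced, then $\varepsilon_n\to0$.

*Proof.* Fix an opinion $o\in\mathcal A$. Let $\eta_n(a)=1$ if $\xi_n(a)=o$, and $\eta_n(a)=0$ otherwise. It suffices to show that, almost surely, $\eta_n$ is a constant function for large $n$.

Let $\mathcal F_n$ be generated by $c_0,\dots,c_{n-1}$. The renewal times $T_0<T_1<\cdots$ are finite stopping times. Put
$$y_n=\frac1{U_n}\sum_au_n(a)\eta_n(a),\qquad G_n=\sum_a\eta_n(a)-y_n,\qquad Z_n=\sum_{a\ne i_n}\eta_n(a).$$

*Step 1: $(G_{T_k})_k$ is a bounded martingale.* Let $n$ be a renewal time, and write $\eta=\eta_n$. Let $m(a)$ be the first $m\ge n$ with $i_m=a$, and write $a\prec b$ if $m(a)<m(b)$.

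If $c_n=c$, the next renewal time is $n'=m(c)+1$. By then the voters $a\prec c$ have adopted $\eta(c)$, and the others are unchanged. By (3), $U_{n'}=u_n(c)$, and $u_{n'}(a)=u_n(a)$ for $a\succ c$. Hence
$$G_{n'}-G_n=\sum_{a\prec c}\big(\eta(c)-\eta(a)\big)-\sum_{a\succ c}\frac{u_n(a)}{u_n(c)}\big(\eta(a)-\eta(c)\big)+\big(y_n-\eta(c)\big).$$
Multiply by $u_n(c)/U_n$ and sum over $c$. The two double sums cancel, and the last term has mean zero.

*Step 2: $Z_{T_k}$ is almost surely eventually constant.* Let $n$ be a renewal time. Put $r_n=|y_n-\eta_n(i_n)|$ and $\theta=u_n(i_n)/U_n\ge1/2$, so that $r_n\le1-\theta$.

With probability $\theta$ we have $c_n=i_n$. In that case $n'=n+1$ and $\eta_{n+1}=\eta_n$, and (3) gives $y_{n+1}-\eta_n(i_n)=(y_n-\eta_n(i_n))/\theta$. Thus
$$|G_{n'}-G_n|=r_n(1-\theta)/\theta\ge r_n^2.$$
The conditional variance of the increment is therefore at least $r_n^4/2$. Since the martingale is bounded, $\sum_kr_{T_k}^4<\infty$ almost surely. Now $|Z_n-G_n|=r_n$ and $G_{T_k}$ converges, so the integers $Z_{T_k}$ converge.

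*Step 3: the configuration stabilizes after a deterministic relabelling.* Let $\Pi_0=\mathrm{id}$ and $\Pi_{n+1}=(i_n\ i_{n+1})\circ\Pi_n$, where the transposition is trivial if $i_n=i_{n+1}$. Then $\Pi_n(i_0)=i_n$. Let $\zeta_n$ be the restriction of $\eta_n\circ\Pi_n$ to $\mathcal A\setminus\{i_0\}$.

Let $n<n'$ be consecutive renewal times with $Z_n=Z_{n'}$. We show that $\zeta_m=\zeta_n$ for $n<m\le n'$. Exchanging $0$ and $1$ if necessary, assume $\eta_n(c_n)=1$. Then $\eta_n\le\eta_m\le\eta_{n'}$, and $\eta_{n'}=1$ on $\{i_n,\dots,i_{n'-1}\}$. So
$$Z_{n'}\ge\sum_a\eta_{n'}(a)-1=\sum_{a\ne i_n}\eta_{n'}(a)\ge Z_n .$$
Equality forces $\eta_{n'}(i_{n'})=1$, and $\eta_{n'}=\eta_n$ off $i_n$. Thus $\eta_m=\eta_{n'}$. This function equals $1$ on $\{i_n,\dots,i_{n'}\}$, a set containing the support of $\Pi_m\Pi_n^{-1}$. Therefore $\eta_m\circ\Pi_m=\eta_m\circ\Pi_n$, which agrees with $\eta_n\circ\Pi_n$ off $i_0$.

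By Step 2, $\zeta_m$ is almost surely eventually equal to some $\zeta_\infty$.

*Step 4: consensus.* Condition on $\mathcal F_n$, on the event that $n$ is a renewal time. Then $\eta_m=\eta_n\circ\xi'_{m-n}$, where $\xi'$ is the voter process of $X_n$. Applying (2) and (7) to $X_n$ gives
$$\max_{a,b}\big|\mathbb E[\eta_m(a)-\eta_m(b)\mid\mathcal F_n]\big|\to0\qquad(m\to\infty).$$
Since $\Pi_m$ is deterministic, $\mathbb E[\zeta_\infty(a)-\zeta_\infty(b)\mid\mathcal F_{T_k}]=0$ for all $k$ and all $a,b\ne i_0$. Letting $k\to\infty$ shows that $\zeta_\infty$ is almost surely a constant function.

So for all large $m$, the function $\eta_m$ takes one fixed value off $i_m$. Choose such an $m$ with $i_{m+1}\ne i_m$. Then $\eta_{m+1}(i_{m+1})=\eta_m(i_{m+1})$ also has this value, and $\eta_{m+1}$ is constant. ∎

## 4. Proof of Theorem C

Let $\chi$ be the standard character of $\mathbb R/\mathbb Z$.

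Suppose an integer linear form $z$ vanishes at $u$. Then the integers $z(v_n(a))=z(\pi v_n(a))$ tend to $0$ by (2). So $z$ vanishes on a basis, and $z=0$. The coordinates of $u$ are thus rationally independent, and the translation is minimal. In particular, $\bar\varphi$ is onto and sends $\mu$ to Haar measure.

By Proposition 3, (4) and (6), $f\circ S^{H_n(a)}\to f$ in $L^2$ for every cylinder indicator $f$, and hence for all $f\in L^2$. If $\chi(\alpha)$ is an eigenvalue, it follows that
$$\alpha H_n(a)=z_n(a)+o(1)$$
with integers $z_n(a)$.

For large $n$, these integers obey the same additive recursion as the vectors $v_n(a)$. By unimodularity, there is one integer linear form $z$ with $z_n(a)=z(v_n(a))$ for all large $n$. Dividing by $H_n(a)$ gives $\alpha=z(u)$.

The function $\chi(-z(\varphi(x)))$ is a character composed with $\bar\varphi$, and it has eigenvalue $\chi(\alpha)$. Eigenvalues are simple by ergodicity. This proves the theorem. ∎

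## 5. Proof of Theorem A

Cases (a) and (b) are checked in §6. The hypothesis makes some $X_n$ balanced, so $X$ is balanced.

### Pure discrete spectrum

By Proposition 3, (AP) and Theorem C, it suffices to prove the following.

**Lemma 4.** For each $n$, the set of $t\ge0$ with $\mu\{x_0\ne x_t\}\le2d^2C(X_n)\varepsilon_n$ is relatively dense in $\mathbb N$.

*Proof.* Let $\Delta(a,b)$ be the Hamming distance between $w_n(a)w_n(b)$ and $w_n(b)w_n(a)$. By Lemma 1(1), these two words share their first $H_n(b)-1$ letters. By the same lemma, the first word agrees with $w_n(a)^\infty$ except possibly in its last letter.

So for $0\le t<H_n(a)$, the abelianizations of their prefixes of length $H_n(b)+t$ differ by $\delta_{w_n(a)^{\mathbb Z}}(t,v_n(b))$. Hence $\Delta(a,b)$ is at most twice the number of nonzero members of $N(w_n(a),v_n(b))$. This gives
$$\sum_au_n(a)\Delta(a,b)\le2D(v_n(b))\le2\varepsilon_n.\tag{8}$$

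Fix $y\in X_n$ and $N\ge0$, and put $C=C(X_n)$. The vectors
$$\beta_k=(C,\dots,C)+\ell(y_{[k,k+N)})-\ell(y_{[0,N)})$$
are nonnegative, have sum $dC$, and satisfy $\beta_k+e_{y_{k+N}}=e_{y_k}+\beta_{k+1}$.

Choose a word $b_0$ with $\ell(b_0)=\beta_0$. Given $b_k$ with $\ell(b_k)=\beta_k$, the word $b_ky_{k+N}$ contains the letter $y_k$. Move one occurrence of it to the front, obtaining a word $y_kb_{k+1}$. This takes at most $dC$ adjacent swaps, each involving $y_k$. After $L$ steps, $b_0y_{[N,N+L)}$ has become $y_{[0,L)}b_L$.

Apply $\sigma_{[0,n)}$. A swap of $a$ and $b$ changes the image in $\Delta(a,b)$ positions. Put $t_N=|\sigma_{[0,n)}(y_{[0,N)})|-|\sigma_{[0,n)}(b_0)|$. Letting $L\to\infty$ and using (8),
$$\mu\{x_0\ne x_{t_N}\}\le dC\sum_{a,b}u_n(a)\Delta(a,b)\le2d^2C\varepsilon_n .$$
Finally, $0<t_{N+1}-t_N\le\max H_n$. ∎

### Tiling

We first show that there is a constant $C$ such that infinitely many $m$ start a run and satisfy $C(X_m)\le C$. We call such $m$ *good*.

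Suppose $i_0=\dots=i_{k-1}=i$. A factor of $X$ has abelianization $M_k\ell(z)+je_i$, where $z$ is a factor of $X_k$ and $|j|\le k$. Since $\|\ell(z)-|z|u_k/U_k\|\le C(X_k)$, (6) gives $\|\pi M_k\ell(z)\|\le dC(X_k)$. Since $ke_i=v_k(a)-v_0(a)$ for $a\ne i$, it also gives $k\|\pi e_i\|\le2$. Thus $C(X)\le2dC(X_k)+4$. Applied to shifted directive sequences, this lets us move any index back to the start of its run, and so produces the good indices.

Normalize Lebesgue measure on $E$ so that $\Lambda$ has covolume $1$. Let
$$Y_n(a)=\{\sigma_{[0,n)}(y):y\in X_n,\ y_0=a\},\qquad\lambda_n(a)=\operatorname{Leb}\varphi(Y_n(a)).$$
The *floors* $S^tY_n(a)$, $0\le t<H_n(a)$, cover $X$. Each lies in one cylinder $[e]=\{x_0=e\}$, and its $\varphi$-image is a translate of $\varphi(Y_n(a))$. By unique ergodicity, $\mu$ is a sum of measures, one of mass $u_n(a)$ on each floor.

Let $m$ be good. By minimality of $X_m$, each $\varphi(Y_m(b))$ lies in a translate of the zonotope $\sum_a[-C,C]\,\pi v_m(a)$. Its diameter tends to $0$ by (2). By Cramer's rule, its volume is
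$$(2C)^{d-1}\sum_a\big|\det\big(u,(v_m(b))_{b\ne a}\big)\big|=(2C)^{d-1}U_m .$$
By (3) and Lemma 1(2), $U_mH_m(b)\le4u_m(i_m)H_m(i_m)\le4$. So $\lambda_m(b)\le4(2C)^{d-1}/H_m(b)$.

Covering $Y_n(a)$ by floors of level $m>n$ gives
$$\lambda_n(a)\le\sum_b\big(M_n^{-1}v_m(b)\big)_a\,\lambda_m(b).$$
Let $m\to\infty$ through good values. Since $v_m(b)/H_m(b)\to u$, we obtain $\lambda_n(a)\le C'u_n(a)$, where $C'=4d(2C)^{d-1}$.

Let $K\subset R_e$ be compact. Cover it by the images of those level-$n$ floors in $[e]$ whose images meet $K$. Letting $n\to\infty$ through good values gives
$$\operatorname{Leb}(K)\le C'\mu\big([e]\cap\varphi^{-1}K\big).$$
By regularity, this holds for all Borel sets $K\subset R_e$.

We already know that $\bar\varphi$ is injective on a conull set $X'$, which we may take $\sigma$-compact. By the last inequality, $\varphi(X'\cap[e])$ has full measure in $R_e$. The sets $\varphi(X'\cap[e])+\lambda$ are pairwise disjoint, so the tiles $R_e+\lambda$ overlap only in null sets. They cover $E$ because $\bar\varphi$ is onto.

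This cover is closed and locally finite. The points lying in $R_e$ and in no other tile therefore form an open set of full measure in $R_e$. So $\partial R_e$ is null. This open set is dense in $R_e$, because $\mu$ has full support and $\varphi_*\mu$ is absolutely continuous. ∎

## 6. Proof of Theorem B and of cases (a), (b)

Let $J=\sum_n\mathbb P(\xi_{n+1}\ne\xi_n)$ be the expected number of changes of opinion. Clearly $J\le\sum_n\varepsilon_n$.

**Lemma 5.** If $J<\infty$, then $C(X)\le2J$ and $\bar\varphi$ is a measurable conjugacy.

*Proof.* The bound follows from (6) and Lemma 1(4).

Let $v$ be a finite subset sum of the $\ell(h_k)$ with $k\ge n$. Then $D(v)\le\sum_{k\ge n}D(\ell(h_k))$, which tends to $0$ with $n$. For fixed $n$, the numbers $s(v)$ are relatively dense in $\mathbb N$, because every natural number is a subset sum of the $|h_k|$, $k\ge0$. Now apply (4), (AP) and Theorem C. ∎

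**Cases (i) and (a).** Let $m$ be counted by $N_L$. Whatever the past, there is a renewal time in $(m,m+L]$. Let $n$ be the first one. Let $c$ be the letter whose first occurrence $m(c)$ from time $n$ on comes last, so that $m(c)<m+2L$.

By (3), $c_n=c$ with conditional probability $U_{m(c)+1}/U_n\ge4^{-L}$. In that case every voter adopts the opinion of $c$, so $\xi_{m+2L}$ is constant. Using disjoint intervals $[m,m+2L)$, we get
$$\varepsilon_n\le(1-4^{-L})^{N_L(n)/(2L)-1}.$$
This is summable in case (i). In case (a), $N_L(n)=n$ for a suitable $L$, and the same holds for every shifted sequence. So Lemma 5 bounds $C(X_k)$ uniformly in $k$.

**Cases (ii) and (b).** Let $d=3$, and put $\varepsilon_n^*=\max_c\mathbb P(\xi_n\text{ is not constant}\mid c_n=c)$. Then $\varepsilon_n\le\varepsilon_n^*$, and $\varepsilon_n^*$ is nonincreasing by the Markov property.

Let the $j$-th turning run start at $n=n_j$ and have length $k=\kappa_j$. Then $i_{n-1}\cdots i_{n+k}=b\,i^kc$ with $b,i,c$ distinct. On the event $c_{n-1}=\dots=c_{n+k}=c$, the map $\xi_{n+k}$ is constant. Paths with a given endpoint are equally likely. So, by Lemma 1(2), given any value of $c_{n+k+1}$ this event has probability at least
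$$g_j=\frac{H_{n-1}(c)}{3H_{n+k}(c)} .$$
Conditioning on $c_{n-1},\dots,c_{n+k+1}$ gives
$$\varepsilon^*_{n+k+1}\le(1-g_j)\,\varepsilon^*_{n-1}.\tag{9}$$

Call $j$ *regular* if $\max H_{n-1}\le3H_{n-1}(c)$. Then $H_{n+k}(c)\le(4+6k)H_{n-1}(c)$, so $g_j\ge1/(30\kappa_j)$.

By Lemma 1(2) and (1), $j$ is regular unless $i_{n-3}=i_{n-2}=c$. In that exceptional case, the single letter $i_{n-1}=b$ is the turning run of index $j-1$. It has $\kappa_{j-1}=1$, and it is regular because $i_{n-3}\ne i$. So regular indices contribute at least half of each sum $\sum_{j\le l}1/\kappa_j$.

For $j$ in one residue class modulo $3$, the intervals $[n_j-1,n_j+\kappa_j+1]$ have disjoint interiors. Applying (9) along the best class gives
$$\varepsilon_{n_{l+2}}\le\exp\Big(-\frac1{180}\sum_{j\le l}\frac1{\kappa_j}\Big).\tag{10}$$

On each interval $[n_j,n_{j+1})$, and on $[0,n_1)$, the directive sequence stays in a set of two letters $\{a,b\}$. At most three changes of opinion occur there. Indeed, while $c_n\in\{a,b\}$ there is at most one change, after which $a$ and $b$ agree. Once $c_n$ equals the third letter, it remains so throughout the interval and causes at most two more changes. Therefore
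$$J\le3+3\sum_j\varepsilon_{n_j}.$$
By (10), $J<\infty$ if $\kappa_j=o(j)$. If $(\kappa_j)$ is bounded, the resulting bound holds for every shifted sequence, so $\sup_kC(X_k)<\infty$. ∎

## 7. Proof of Theorem D

Let $d=3$. We use the following obstruction.

**Lemma 6.** If $X$ is balanced and has pure discrete spectrum, then $D(v)\to0$ as $\pi v\to0$.

*Proof.* By Theorem C, $\varphi=\psi\circ\bar\varphi$ almost everywhere, for a bounded measurable $\psi:\mathbb T\to E$. We have $\delta_x(0,v)=\varphi(S^{s(v)}x)-\varphi(x)-\pi v\in\Lambda$. Therefore
$$D(v)\le\int_{\mathbb T}\|\psi(y+\pi v)-\psi(y)-\pi v\|\,dy .$$
Translation is continuous in $L^1$, so the right side tends to $0$. ∎

The example alternates very long runs of the letter $1$ with blocks $V_m$. The long runs ensure balance. The blocks transfer a fixed amount of mismatch to vectors with ever smaller projection.

### The blocks

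For $m\ge8$ with $m\equiv2\pmod6$, let
$$V_m=2^m\,3^{m-1}\,1^{m-3}\,2^{m-5}\cdots1^5\,2^3\,3^2 .$$
The letters cycle through $2,3,1$. The run lengths are $m$, then the odd numbers from $m-1$ down to $3$, then $2$. For example, $V_8=2^83^71^52^33^2$.

Let $\tau$ be the corresponding product of substitutions, and put
$$F(z)=z_2-(m+1)z_3,\qquad f=\ell(\tau(1)),\qquad g=\ell(\tau(2))-\ell(\tau(3)).$$

We follow the values of $F$ on the three words through the recursion (1). They start as $(0,1,-m-1)$, and the first run turns them into $(m,1,-1)$. From then on, list them in cyclic order starting with the letter of the coming run. They have the form $\pm(1,-k,-1)$, initially with $k=m$.

A run of length $k-1$ turns these values into $\pm(1,-1,k-2)$. Listed for the next run, this is $\mp(1,-(k-2),-1)$. At $k=2$, the final run, of letter $3$ and length $2$, gives $\pm(1,0,1)$ in the order $3,1,2$. Consequently:

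* in every run of $V_m$, the repeated word has $F$-value $\pm1$;
* $F(f)=F(g)=0$.

By unimodularity, $f,g$ form a basis of $\mathbb Z^3\cap\ker F$. Another basis is $e_1,(0,m+1,1)$. So there are coprime integers $P$ and $Q\ge1$ with
$$f_2+f_3=Q(m+2),\qquad g_2+g_3=P(m+2),\qquad Qg-Pf=\pm e_1.\tag{11}$$

Let $Z$ be the word $\tau(1)$ with the letters $1$ erased, and put $Y(t)=F(\gamma_{Z^{\mathbb Z}}(t))$. This function has period $|Z|=Q(m+2)$, and $Y(t)\equiv t\pmod{m+2}$. For $0\le t<|Z|$ and $0\le k<Q$, define the integer
$$W(t,k)=\frac{Y\big(t+kP(m+2)\big)-Y(t)}{m+2}.$$

**Lemma 7.** Fix $r\ge1$, and let $(t,k)$ be uniformly distributed. As $m\to\infty$, the law of $W\bmod r$ tends to the uniform law.

*Proof.* We first show that $Y(t)\bmod r(m+2)$ is asymptotically uniform in total variation. Let $\theta$ be a non-integer multiple of $1/(r(m+2))$. For a word $w$, put
$$\Sigma(w)=\sum_{p:\,w_p\ne1}\chi\big(\theta F(\ell(w_{[0,p)}))\big).$$
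Since $F(e_1)=0$, the mean of $\chi(\theta Y(t))$ is $\Sigma(\tau(1))/|Z|$.

In a run of length $l$, the repeated word has $F$-value $\pm1$. So the run multiplies the maximum of $|\Sigma|$ over the three words by at most $1+|\sum_{p<l}\chi(p\theta)|$. Also, $|Z|$ is at least the product of the run lengths. Hence
$$|\mathbb E\chi(\theta Y)|\le\prod_{\text{runs}}\frac{1+|\sum_{p<l}\chi(p\theta)|}{l}.$$

At least $m/4$ runs have $l\ge m/2$. For these, $l\operatorname{dist}(\theta,\mathbb Z)\ge1/(3r)$, so the geometric sum has modulus at most $(1-c)l$, with $c=c(r)>0$. The run lengths are distinct, so the other factors have product at most $\prod_{l\le m}(1+1/l)=m+1$.

For large $m$, each nontrivial Fourier coefficient is thus at most $(m+1)(1-c/2)^{m/4}$. There are fewer than $r(m+2)$ of them, so the total variation distance from uniform tends to $0$.

Given $t$, the index $t'=t+kP(m+2)$, taken modulo $|Z|$, is uniform in the class of $t$ modulo $m+2$, because $\gcd(P,Q)=1$. Consider the distance from the conditional law of $Y(t')\bmod r(m+2)$ to the uniform law on its coset. Since $Y(t')\equiv t'\pmod{m+2}$, the average of this distance over $t$ equals the distance just estimated. Subtracting $Y(t)$ and dividing by $m+2$ proves the lemma. ∎

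### The construction

Put $\omega_j=2^{-j}/12$ and $r_1=4$. Given $r_j$, choose $m_j$ so that $W\bmod r_j$ is within $\omega_j$ of uniform in total variation. Write $\tau_j,P_j,Q_j,W_j$ for the objects attached to $m_j$, and put $r_{j+1}=Q_j$.

With all the $m_j$ fixed, consider the directive sequence
$$1^{K_1}V_{m_1}1^{K_2}V_{m_2}\cdots,$$
where the $K_j$ will be chosen below. Let the run $1^{K_j}$ occupy the interval $[n_j,n_j')$. Put
$$A_j=w_{n_j}(1),\qquad a_j=\ell(A_j),\qquad q_j=v_{n_j}(2)-v_{n_j}(3),\qquad D_j=D_{A_j}.$$
These depend only on $K_1,\dots,K_{j-1}$.

The matrix $M=M_{n_j'}$ sends $e_1,\ e_2-e_3,\ f,\ g$ to $a_j,\ q_j,\ a_{j+1},\ q_{j+1}$ respectively. So (11) gives
$$r_{j+1}q_{j+1}-P_ja_{j+1}=\pm a_j.\tag{12}$$

**Lemma 8.** Fix $K_1,\dots,K_{j-1}$, and let $K_j\to\infty$.

1. For fixed $v$, both $D_{j+1}(v)$ and $D(v)$ tend to $D_j(v)$, uniformly in the later choices.
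2. For $0\le k<r_{j+1}$, the number $D_{j+1}(kq_{j+1})$ tends to the mean over $t$ of $D_j(W_j(t,k)q_j)$.

*Proof.* The word $A_{j+1}^{\mathbb Z}$ and the words of $X$ are concatenations of short blocks $A_j$ and long blocks $A_j^{K_j}w_{n_j}(b)$, $b=2,3$. All but a proportion $O(1/K_j)$ of the positions therefore lie in a power of $A_j$, at distance more than $|s(v)|$ from its ends. This proves part 1.

For part 2, index the long blocks of $A_{j+1}^{\mathbb Z}$ by the positions $t$ of $Z^{\mathbb Z}$. Let $\Gamma_t$ be the vertex of the broken line at the start of block $t$. Put $t'=t+kP_j(m_j+2)$ and $W=W_j(t,k)$.

Then $\Gamma_{t'}-\Gamma_t=Mz$, where $z$ is a difference of vertices of the broken line of $\tau_j(1)^{\mathbb Z}$. In particular, $z$ is independent of $K_j$. It satisfies
$$z_2+z_3=k(g_2+g_3),\qquad F(z)=(m_j+2)W.$$
Since $F(g)=0$ and $F(e_2-e_3)=m_j+2$, we get $z-kg=W(e_2-e_3)+\nu e_1$ for an integer $\nu$. Thus
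$$kq_{j+1}=\Gamma_{t'}-\Gamma_t-Wq_j-\nu a_j .$$

Let $\gamma$ be the broken line of $A_j^{\mathbb Z}$. Adding $kq_{j+1}$ to the vertex $\Gamma_t+\gamma(p)$, for $0\le p<K_j|A_j|$, gives
$$\Gamma_{t'}+\gamma(p)-Wq_j-\nu a_j .$$
A broken line has exactly one vertex with each coordinate sum. So, except for boundedly many $p$, this point is a vertex if and only if $\gamma(p)-Wq_j$ is a vertex of $\gamma$.

The proportion of nonzero defects in block $t$ therefore tends to $D_j(Wq_j)$. All long blocks have length $K_j|A_j|+O(1)$, and the short blocks have vanishing density. This proves part 2. ∎

Choose $K_1,K_2,\dots$ successively, with $K_j$ so large that:

* (K1) the errors in Lemma 8(2) are at most $\omega_j$;
* (K2) $(1+\max|W_{j+1}|)\,D_{j+1}(a_j)\le\omega_{j+1}$, which is possible because $D_j(a_j)=0$;
* (K3) $|D(kq_j)-D_j(kq_j)|\le1/4$ for $0\le k<r_j$, whatever the later choices;
* (K4) $K_j\ge2^{\,j+|V_{m_{j+1}}|}$, and $K_j\ge(1+|P_{j-1}|)K_{j-1}$ if $j\ge2$.

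### The shift is balanced

We have $K_ja_j=v_{n'_j}(2)-v_{n_j}(2)$, so $\|\pi a_j\|\le2/K_j$ by (6). Then (12) and (K4) give
$$r_j\|\pi q_j\|\le4/K_{j-1}\qquad(j\ge2).\tag{13}$$

At $n=n_j'$, the identity $\sum_au_n(a)\pi v_n(a)=0$ reads
$$(u_n(2)+u_n(3))\,\pi v_n(2)=u_n(3)\pi q_j-u_n(1)\pi a_j .$$
Here $i_n=2$, so $u_n(2)\ge u_n(1)$ by (3). Thus, for $j\ge2$,
$$\beta_j:=\max_a\|\pi v_{n_j'}(a)\|\le2\|\pi q_j\|+\|\pi a_j\|\le10/K_{j-1}.$$

The quantity $\max_a\|\pi v_n(a)\|$ at most doubles at each step. With $L_j=|V_{m_j}|$, this gives
$$\sum_{n_j'\le n<n_{j+1}}\|\pi\ell(h_n)\|\le2^{L_j}\beta_j,$$
$$\sum_{n_{j+1}\le n<n'_{j+1}}\|\pi\ell(h_n)\|=K_{j+1}\|\pi a_{j+1}\|\le2^{L_j}\beta_j+\beta_{j+1}.$$
By (K4), $2^{L_j}\beta_j\le10\cdot2^{1-j}$. So $\sum_n\|\pi\ell(h_n)\|<\infty$, and $X$ is balanced by Lemma 1(4).

### The spectrum is not pure discrete

Let $\bar D_j$ be the mean of $D_j(kq_j)$ over $0\le k<r_j$. Since $A_1=1$ and $q_1=e_2-e_3$, we have $D_1(kq_1)=1$ for $k\ne0$. So $\bar D_1=3/4$.

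Let $W$ be a value of $W_j$, with residue $\bar W\in[0,r_j)$. Then
$$D_j(Wq_j)\ge D_j(\bar Wq_j)-\omega_j .$$
For $j=1$ this is clear. For $j\ge2$, (12) gives $D_j(r_jq_j)=D_j(a_{j-1})$, so it follows from subadditivity and (K2).

Combine this inequality with (K1) and the choice of $m_j$. We get $\bar D_{j+1}\ge\bar D_j-3\omega_j$. Since $\sum_j3\omega_j=1/4$, it follows that $\bar D_j\ge1/2$ for all $j$.

Choose $0\le k_j<r_j$ with $D_j(k_jq_j)\ge1/2$. Then $D(k_jq_j)\ge1/4$ by (K3), while $\pi(k_jq_j)\to0$ by (13). By Lemma 6, $X$ does not have pure discrete spectrum. ∎

## References

* [ACFH] P. Arnoux, J. Cassaigne, S. Ferenczi, P. Hubert, *Arnoux–Rauzy interval exchange transformations*, arXiv:1906.09408.
* [AD] A. Avila, V. Delecroix, *Some monoids of Pisot matrices*, in *New Trends in One-Dimensional Dynamics*, Springer, 2019.
* [Ba] M. Barge, *Pure discrete spectrum for a class of one-dimensional substitution tiling systems*, arXiv:1403.7826.
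* [BC] V. Berthé, P. Cecchi Bernales, *Balancedness and coboundaries in symbolic systems*, arXiv:1810.07453.
* [BCS] V. Berthé, J. Cassaigne, W. Steiner, *Balance properties of Arnoux–Rauzy words*, Internat. J. Algebra Comput. 23 (2013), 689–703.
* [BJS] V. Berthé, T. Jolivet, A. Siegel, *Substitutive Arnoux–Rauzy sequences have pure discrete spectrum*, Unif. Distrib. Theory 7 (2012), 173–197.
* [BST1] V. Berthé, W. Steiner, J. Thuswaldner, *Geometry, dynamics, and arithmetic of S-adic shifts*, Ann. Inst. Fourier 69 (2019), 1347–1409.
* [BST2] V. Berthé, W. Steiner, J. Thuswaldner, *Multidimensional continued fractions and symbolic codings of toral translations*, J. Eur. Math. Soc. 25 (2023), 4997–5057.
* [BSW] M. Barge, S. Štimac, R. F. Williams, *Pure discrete spectrum in substitution tiling spaces*, Discrete Contin. Dyn. Syst. 33 (2013).
* [CFM] J. Cassaigne, S. Ferenczi, A. Messaoudi, *Weak mixing and eigenvalues for Arnoux–Rauzy sequences*, Ann. Inst. Fourier 58 (2008), 1983–2005.
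* [CFZ] J. Cassaigne, S. Ferenczi, L. Zamboni, *Imbalances in Arnoux–Rauzy sequences*, Ann. Inst. Fourier 50 (2000), 1265–1276.
* [DHS] V. Delecroix, T. Hejda, W. Steiner, *Balancedness of Arnoux–Rauzy and Brun words*, WORDS 2013.
* [EPS] B. Espinoza, P. Popoli, M. Stipulanti, *Factor-balancedness, linear recurrence, and factor complexity*, arXiv:2602.03746.
* [Ho] B. Host, *Valeurs propres des systèmes dynamiques définis par des substitutions de longueur variable*, Ergodic Theory Dynam. Systems 6 (1986).
* [JP] J. Justin, G. Pirillo, *Episturmian words and episturmian morphisms*, Theoret. Comput. Sci. 276 (2002).
* [So] B. Solomyak, *Dynamics of self-similar tilings*, Ergodic Theory Dynam. Systems 17 (1997).
* [SS] J. Seo, W. Steiner, *Transcendence of dendric beta-expansions with pure discrete spectrum*, arXiv:2610.00856.
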